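# Multi-centered black holes without harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an Einstein-Maxwell type theory in four or more dimensions admits static, extremal, multi-centered black holes whose masses and scalar charges add, and whose electric charges vary independently near a non-degenerate attractor. This happens if and only if the mass of a single black hole is linear in the charges and an associated distribution of gradient vector fields is integrable. Solutions then exist for any number of centers at arbitrary positions. With one scalar fewer than gauge fields, integrability is automatic and the scalar metric is arbitrary. The Hesse potential of generalized very special real geometry is therefore not needed for equilibrium. It singles out the theories in which the solutions are given by harmonic functions. For scalar metrics in the conformal class of a generalized very special real metric, we prove existence on the whole charge cone and for all asymptotic moduli. We also give a theory in which all long-range forces cancel but the integrability condition fails.

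## 1 Introduction and Overview

### 1.1 Introduction

Extremal Reissner-Nordström black holes can rest at arbitrary positions. In $d$ space dimensions the resulting Majumdar-Papapetrou geometry is encoded in one function,
$$H=1+\sum_{a=1}^{L}\frac{\nu_a}{|x-x_a|^{d-2}} .$$
Static BPS black holes in supergravity have the same structure, with one harmonic function for each gauge field. Their constituents may carry non-parallel charge vectors, and the total mass is the sum of the individual masses.

Part of this picture is independent of supersymmetry. Scalars are attracted to critical points of the black hole potential [2], and spherically symmetric solutions follow the gradient flow of a fake superpotential [3, 4]. Extremal black holes with parallel charges exert no force on each other [5], and they can be superposed by composing a null geodesic with a harmonic function [6, 7]. For non-parallel charges there is in general a long-range force, whose sign has been studied in [8, 9].

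Mohaupt and Waite [1] asked which theories allow multi-centered solutions with independent charges. They reduced five-dimensional theories over time and required the field equations to decouple into Laplace equations. This leads to an integrability condition, also noticed in [10], which is solved by metrics with a Hesse potential. Their theories are defined by a homogeneous prepotential of arbitrary degree, the cubic case being supergravity. They identified the potential as the feature required for multi-centered solutions.

This generalized very special real geometry was later applied to non-extremal black holes and black strings; see [11] and the review [12]. Other non-BPS multi-centered solutions use charge rotations or symmetric target spaces [13, 14], or triangular systems of linear equations in particular supergravities [15]. A first order formalism for such solutions is given in [16]. To our knowledge, all these constructions reduce the problem to linear equations, and no existence criterion for general couplings is known.

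We give such a criterion, for arbitrary scalar manifolds and gauge couplings and for all $d\geq3$. The starting observation is that the reduced equation of [1],
$$\partial^m\big(N_{IJ}(\sigma)\,\partial_m\sigma^J\big)=0 ,$$
is a determined elliptic system whether or not $N_{IJ}$ is Hessian. We solve it with prescribed singularities, using estimates that are independent of the number and positions of the centers. With $n$ gauge fields and $n-1$ scalars, the theories of [1] depend on one function of $n-1$ variables. The full class depends in addition on an arbitrary Riemannian metric.

As in [1], solutions are static and electric, and their reduced metric is flat. A center is called a black hole if it has an $AdS_2\times S^{d-1}$ limit of finite, non-zero size.

### 1.2 Overview

Section 2 sets up the reduced equations, defines the solutions of interest, and states the criterion. Section 3 shows that the criterion is necessary, and Section 4 that it is sufficient. The criterion is local in the asymptotic moduli and in the direction of the charges.

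In Section 5 we describe the resulting geometry for $n-1$ scalars and locate the Hessian theories within it. We then remove the locality restriction for a class which contains the theories of [1] and has one more free function. Section 6 gives examples. The uniform linear estimate used in Section 4 is proved in Appendix A.

## 2 Sigma models and extremal solutions

### 2.1 The reduced equations of motion

Let $(M,g)$ be a Riemannian manifold, and let $a_{IJ}(\phi)$ be a smooth positive definite $n\times n$ matrix on $M$, with inverse $a^{IJ}$. With $\kappa=(d-1)/(d-2)$, the action is
$$S=\frac1{16\pi G_N}\int \mathrm d^{d+1}x\,\sqrt{-\hat g}\,\Big(\hat R-\kappa\, g(\partial_\mu\phi,\partial^\mu\phi)-\frac\kappa2\,a_{IJ}F^I_{\mu\nu}F^{J\mu\nu}\Big).$$
We consider the configurations
$$\mathrm ds^2=-e^{2U}\mathrm dt^2+e^{-2U/(d-2)}\mathrm d\vec x^{\,2},\qquad A^I=b^I\mathrm dt .$$
Reduction over time [6, 1] gives Euclidean gravity coupled to a sigma model with target metric $G-N_{IJ}\,\mathrm db^I\mathrm db^J$, where
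$$G=\mathrm dU^2+g,\qquad N_{IJ}=e^{-2U}a_{IJ}.$$

Write $\Phi=(U,\phi)$, $w=e^{-U}$ and $D_I=-N_{IJ}\nabla b^J$. The symbols $\nabla$, div and $\Delta$ refer to flat $\mathbb R^d$, and grad refers to the target. The complete field equations are
$$\tau(\Phi)=\tfrac12\,\mathrm{grad}\,N^{IJ}\,D_I\cdot D_J,\qquad \operatorname{div}D_I=0,\qquad G(\partial_m\Phi,\partial_l\Phi)=N^{IJ}D_{Im}D_{Jl}. \tag{2.1}$$
Here $\tau(\Phi)$ is the harmonic map operator of $G$. The last equation is the Einstein equation for a flat reduced metric. Its trace, combined with the $U$-component of the first equation, gives
$$\Delta U=N^{IJ}D_I\cdot D_J=|\nabla\Phi|^2,\qquad \Delta w=-w|\nabla\phi|^2. \tag{2.2}$$

We put $\Gamma=|x|^{2-d}$ and $\Gamma_a=\Gamma(x-x_a)$. Then $-\Delta\Gamma_a=c_d\,\delta_{x_a}$ with $c_d=(d-2)\,\mathrm{vol}(S^{d-1})$.

### 2.2 Single-centered solutions and the threshold condition

The black hole potential is $V(\phi,q)=a^{IJ}q_Iq_J$. Fix a *non-degenerate attractor* $(\phi_*,q_*)$, that is, a critical point $\phi_*$ of $V(\cdot,q_*)$ with positive definite Hessian. For $q$ in a small cone around $q_*$ there is a unique nearby critical point $\phi_q$. Set $Z(q)=V(\phi_q,q)^{1/2}$.

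We recall why the fake superpotential [3, 4] exists near such a point. For spherically symmetric solutions $D=q\nabla\Gamma$. Put
$$\frac{\mathrm d\phi}{\mathrm d\Gamma}=e^U\pi,\qquad \frac{\mathrm dU}{\mathrm d\Gamma}=-e^UW,\qquad W=(V-|\pi|^2)^{1/2}.$$
With a prime denoting the covariant derivative with respect to $-U$, the equations become autonomous:
$$\phi'=\frac{\pi}{W},\qquad \pi'=\pi+\frac{\mathrm{grad}\,V}{2W}.$$
The fixed point $(\phi_q,0)$ has exponents $-\alpha$ and $1+\alpha$, where $\alpha>0$ and $\alpha^2+\alpha$ runs through the eigenvalues of $\mathrm{Hess}\,V/2V$. Its local stable manifold is a smooth graph $\pi(\phi,q)$. This makes $W$ a function of $(\phi,q)$, homogeneous of degree one in $q$.

The form $e^U(\mathrm dW+\pi\cdot \mathrm d\phi)$ is the contraction of the symplectic form with $\partial_U$, so it is preserved by the flow. It tends to zero along the stable manifold, and hence vanishes there. Thus $\pi=-\mathrm{grad}\,W$, and
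$$W^2+|\mathrm{grad}\,W|^2=V . \tag{2.3}$$
At $\phi_q$ the endomorphism $\mathsf A=\mathrm{Hess}\,W/W$ has the positive eigenvalues $\alpha$. Conversely, suppose that a positive solution of (2.3) has a non-degenerate minimum. Then this point is a non-degenerate attractor, and the solution equals $W$ nearby, because its gradient lines fill the stable manifold.

A *multi-centered solution* with data $(\phi_\infty,x_a,q_a)$ is a smooth solution of (2.1) on $\mathbb R^d\setminus\{x_1,\dots,x_L\}$ with the following asymptotics. At each center, as $\lambda\to0$,
$$\lambda^{d-2}w(x_a+\lambda x)\to Z(q_a)\Gamma,\qquad \phi(x_a+\lambda x)\to\phi_{q_a},\qquad \lambda^{d-1}D(x_a+\lambda x)\to q_a\nabla\Gamma, \tag{2.4}$$
with all derivatives on compact subsets of $\mathbb R^d\setminus\{0\}$. At infinity $\Phi\to\Phi_\infty=(0,\phi_\infty)$, and with $Q=\sum_aq_a$,
$$\nabla\Phi=-(\mu,\Sigma)\nabla\Gamma+o(|x|^{1-d}),\qquad D=Q\nabla\Gamma+o(|x|^{1-d}). \tag{2.5}$$
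The ADM mass is $\kappa c_d\,\mu/8\pi G_N$, and $\Sigma$ is the scalar charge.

The spherically symmetric solution has $\mu=W$ and $\Sigma=\mathrm{grad}\,W$. We call a multi-centered solution a *threshold solution* if these quantities add:
$$\mu=\sum_aW(\phi_\infty,q_a),\qquad \Sigma=\sum_a\mathrm{grad}\,W(\phi_\infty,q_a). \tag{2.6}$$
The first condition says that there is no binding energy. The second is its companion under the first law $\Sigma=\mathrm{grad}\,\mu$ of [17]. The solutions of [1] satisfy both.

### 2.3 From linear masses to first order equations

Suppose that $W=q_Ih^I(\phi)$ is linear in the charges. Polarizing (2.3) gives
$$a^{IJ}=h^Ih^J+g(\mathrm{grad}\,h^I,\mathrm{grad}\,h^J). \tag{2.7}$$
On $\mathbb R\times M$ define
$$\sigma^I=e^Uh^I,\qquad X^I=\mathrm{grad}\,\sigma^I=e^U\big(h^I\partial_U+\mathrm{grad}\,h^I\big).$$
Then (2.7) reads $G(X^I,X^J)=N^{IJ}$. In particular, the $X^I$ span a distribution $\mathcal D$ of rank $n$.

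Consider the first order system
$$\partial_m\Phi=-X^ID_{Im},\qquad \operatorname{div}D_I=0. \tag{2.8}$$
It implies $D_I=-N_{IJ}\nabla\sigma^J$. We may therefore take $b^I=\sigma^I$, which is the extremal instanton ansatz of [1]. The Einstein equation in (2.1) is then immediate. Gradient fields satisfy $\nabla^G_{X^I}X^J+\nabla^G_{X^J}X^I=\mathrm{grad}\,G(X^I,X^J)$, so
$$\tau(\Phi)=\nabla^G_{X^J}X^I\;D_I\cdot D_J=\tfrac12\,\mathrm{grad}\,N^{IJ}\,D_I\cdot D_J .$$
Thus (2.8) implies all field equations, without any Hesse potential.

It also implies the threshold condition. Suppose that (2.8) holds near infinity, with $\Phi\to\Phi_\infty$ and $\nabla\Phi=O(|x|^{-d/2})$. In coordinates $|\Delta\Phi|\le C|\nabla\Phi|^2$. The Newtonian representation gives $\nabla\Phi=O(|x|^{1-d}\log|x|)$, and hence $\Delta\Phi=O(|x|^{-d-1/2})$. The expansion (2.5) follows, with $Q$ fixed by Gauss' law. Then (2.8) gives $(\mu,\Sigma)=Q_IX^I(\Phi_\infty)$, which is (2.6).

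Conversely, take any multi-centered solution with values in the domain of the $h^I$. By (2.2),
$$|\nabla\Phi+X^ID_I|^2=2\operatorname{div}\big(\nabla U+\sigma^ID_I\big).$$
The centers give no boundary terms, because there $\nabla U=O(|x-x_a|^{-1})$, $D=O(|x-x_a|^{1-d})$ and $\sigma\to0$. Therefore
$$\int|\nabla\Phi+X^ID_I|^2=2c_d\big(\mu-Q_Ih^I(\phi_\infty)\big),\qquad \int|\nabla\Phi|^2=c_d\,\mu . \tag{2.9}$$
So threshold solutions satisfy (2.8). The second identity extends the equality of instanton action and ADM mass found in [1].

### 2.4 The criterion

**Theorem 1.** *Let $d\ge3$ and let $(\phi_*,q_*)$ be a non-degenerate attractor. The following are equivalent.*

*(a) For every neighbourhood $\mathcal V$ of $\phi_*$ there are a neighbourhood $\mathcal U$ of $\phi_*$ and an open cone $\mathcal C\ni q_*$ with the following property. For every $L$, all distinct $x_1,\dots,x_L$, all $q_a\in\mathcal C$ and all $\phi_\infty\in\mathcal U$, there is a threshold solution whose scalars take values in $\mathcal V$.*

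*(b) The same holds for $L=2$ and one fixed pair of positions.*

*(c) Near $(\phi_*,q_*)$ the function $W$ is linear in $q$, and the distribution $\mathcal D$ is integrable.*

*Suppose that these conditions hold and that $\mathcal V$ is small. If the $X^I$ commute, then the $D_I$ of these solutions are gradients of harmonic functions. If the $X^I$ do not commute at $\Phi_\infty$, then this fails for some two-centered solution with that asymptotic value.*

Clearly (a) implies (b). The next two sections prove the remaining assertions.

## 3 From multi-centered solutions to integrability

### 3.1 Cancellation of forces

Assume (b), and take two centers with charges $q,q'$. The leading term of (2.2) at infinity is $\mu^2+|\Sigma|^2=V(\phi_\infty,q+q')$. Put $Y_q=(W,\mathrm{grad}\,W)(\phi_\infty,q)$. Then (2.3) and (2.6) give
$$G(Y_q,Y_{q'})=a^{IJ}q_Iq'_J\qquad\text{for all } q,q'\in\mathcal C. \tag{3.1}$$
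This is the vanishing of the long-range force.

Choose a basis $q_{(k)}\in\mathcal C$ and write $q=\sum c_kq_{(k)}$. Expanding the square and using (3.1) gives $|Y_q-\sum c_kY_{q_{(k)}}|^2=0$. Since $G$ is positive definite, $W$ is linear in $q$ on $\mathcal U\times\mathcal C$.

### 3.2 The limit of weak charges

Apply (b) again, now with $\mathcal V$ a coordinate ball whose closure lies in the region where $W$ is linear. By (2.9), the resulting solutions satisfy (2.8). Regard the $D_I$ as one-forms and take the exterior derivative of (2.8):
$$X^I\,\mathrm dD_I=\tfrac12\,[X^I,X^J]\,D_I\wedge D_J . \tag{3.2}$$
To use this relation we need to know $D_I\wedge D_J$. Take charges $\epsilon q$ and $\epsilon q'$. We claim that, along a sequence $\epsilon\to0$,
$$\Phi\to\Phi_\infty,\qquad \epsilon^{-1}D\to q\nabla\Gamma_1+q'\nabla\Gamma_2\qquad\text{almost everywhere.} \tag{3.3}$$

By (2.9), $\|\Delta\Phi\|_{L^1}\le C\int|\nabla\Phi|^2=O(\epsilon)$. There are no delta functions in $\Delta\Phi$, since $\nabla\Phi=O(|x-x_a|^{-1})$. So $(\Phi-\Phi_\infty)/\epsilon$ is the Newtonian potential of a bounded family in $L^1$. A subsequence converges, together with its gradient, in $L^1_{\rm loc}$ and almost everywhere. The limit $\chi$ is the potential of a finite measure.

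We have $D=w\,\Theta(\phi)\nabla\Phi$ for a smooth matrix $\Theta$. Hence $D/\epsilon\to\Theta(\phi_\infty)\nabla\chi$ almost everywhere. The part of $D/\epsilon$ supported on $\{w\le2\}$ converges in $L^1_{\rm loc}$ to the same limit.

It remains to control $\Omega=\{w>2\}$. By (2.2), (2.4) and (2.5),
$$-\Delta w=w|\nabla\phi|^2+c_d\,\epsilon\,\big(Z(q)\,\delta_{x_1}+Z(q')\,\delta_{x_2}\big)$$
is a positive measure of total mass $c_d\mu=O(\epsilon)$. So $w-1$ and $\nabla w$ are $O(\epsilon)$ in the weak Lebesgue spaces with exponents $d/(d-2)$ and $d/(d-1)$. This gives $|\Omega|+\int_\Omega w=O(\epsilon^{d/(d-2)})$, and therefore
$$\int_\Omega|D|\le C\int_\Omega\big(|\nabla w|+w|\nabla\phi|\big)\le C\epsilon|\Omega|^{1/d}+C\Big(\int_\Omega w\Big)^{1/2}\Big(\int w|\nabla\phi|^2\Big)^{1/2}=o(\epsilon).$$
Thus $D/\epsilon$ converges in $L^1_{\rm loc}$, and Gauss' law passes to the limit. It follows that $\Theta(\phi_\infty)\chi=q\Gamma_1+q'\Gamma_2$, which proves (3.3).

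Now project (3.2) onto $\mathcal D^\perp$, divide by $\epsilon^2$ and use (3.3):
$$q_Iq'_J\,[X^I,X^J]^\perp(\Phi_\infty)\;\mathrm d\Gamma_1\wedge\mathrm d\Gamma_2=0 .$$
The two-form is non-zero off the axis, and $q,q',\phi_\infty$ vary in open sets. Since $\mathcal D$ is invariant under shifts of $U$, it is integrable. This proves that (b) implies (c).

If $\mathrm dD_I=0$ for all these solutions, the same limit without the projection gives $[X^I,X^J]=0$ at $\Phi_\infty$. Conversely, if the $X^I$ commute, (3.2) gives $\mathrm dD_I=0$. The punctured space is simply connected, so $D_I=\nabla H_I$ with $H_I$ harmonic. This proves the last part of Theorem 1.

## 4 From integrability to multi-centered solutions

We now assume (c) and deform the Majumdar-Papapetrou solution with $\phi=\phi_*$. In this section, constants $C,c>0$ are independent of the number, positions and sizes of the centers.

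### 4.1 Adapted coordinates

Split the index as $I=(0,i)$. After a linear change of basis, $q_*$ is a positive multiple of $e_0=(1,0,\dots,0)$, and at $\phi_*$ we have $h^0=1$, $h^i=0$ and $\mathrm dh^0=0$. By (2.7), the vectors $\mathrm{grad}\,h^i$ span a space $E$ of dimension $n-1$. At $(0,\phi_*)$ we have $X^0=\partial_U$ and
$$[X^0,X^i]=(1-\mathsf A)\,\mathrm{grad}\,h^i. \tag{4.1}$$
Integrability therefore gives $\mathsf AE=E$. The same argument applies at every $\phi_q$.

The differential of $q\mapsto\phi_q$ is $-(\mathrm{Hess}\,W)^{-1}\,\mathrm dq_I\,\mathrm{grad}\,h^I$, and its image is $E$. The attractor points thus form an $(n-1)$-dimensional submanifold $M_*$, and $\mathbb R\times M_*$ is an integral manifold of $\mathcal D$.

Choose the basis so that the $\mathrm{grad}\,h^i(\phi_*)$ are orthonormal eigenvectors of $\mathsf A$, with eigenvalues $\alpha_i>0$. As coordinates take $y^i=-h^i$, together with functions $s$ which vanish on $M_*$ and have orthonormal differentials at $\phi_*$. Let $O_k$ denote terms of order $k$ in $(y,s)$. Then
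$$h^0=1+\tfrac12\sum_i\alpha_i(y^i)^2+\tfrac12\,s\cdot\mathsf A^\perp s+O_3,\qquad \mathsf A^\perp>0 .$$

The first equation in (2.8) says that $\nabla w=h^ID_I$ and $w\nabla\phi=-\mathrm{grad}\,h^I\,D_I$. In terms of
$$u=(u_0,u_i)=(w,\,wy^i),$$
its $w$- and $y$-components can be solved as $D=B(y,s)\nabla u$, with $B$ smooth. Explicitly,
$$\begin{aligned}D_0&=\nabla u_0+O_2\nabla u_0+O_1\nabla u_j,\\ D_i&=\nabla u_i+(\alpha_i-1)\,y^i\,\nabla u_0+O_2\nabla u_0+O_1\nabla u_j .\end{aligned} \tag{4.2}$$

The $s$-components require $\Phi$ to be tangent to $\mathcal D$. They take the form
$$\mathrm ds=P(y,s)\,\mathrm dU+P_i(y,s)\,\mathrm dy^i,\qquad P=\mathsf A^\perp s+O(|s|)\,O_1,\qquad P_i=O(|s|).$$
Let $|y_\infty|+|s_\infty|\le\epsilon$. Starting at $\Phi_\infty$, integrate along straight lines in $y$, and then in $U$. Since $s\cdot P\ge c|s|^2$, the second integration extends to $U=-\infty$. By the Frobenius theorem the result is an integral manifold $s=\bar s(U,y)$. It is defined for $U\le1$ and for $y$ in a ball independent of $\epsilon$, and it satisfies
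$$|\bar s|+|\mathrm d\bar s|\le C\epsilon\,e^{cU}. \tag{4.3}$$

On this manifold (2.8) reduces to $n$ equations for $n$ unknowns. Including the sources, they are
$$\operatorname{div}\big(B(y,\bar s)\nabla u\big)=\operatorname{div}\sum_aq_a\nabla\Gamma_a. \tag{4.4}$$

### 4.2 The linearized equations

Let $H=H_\infty+\sum_a\nu_a\Gamma_a$ with $\nu_a>0$ and $H_\infty\in\{0,1\}$. Fix $p>d$. For vector fields we use the Herz-type norms
$$[F]_a=\sup_{r>0}\,r^{d-1}\Big(r^{-d}\int_{r<|x-x_a|<2r}|F|^p\Big)^{1/p},\qquad \|F\|=\inf_{F=\sum F_a}\ \max_a\frac{[F_a]_a}{\nu_a}.$$
Let $\mathcal F$ be the Banach space defined by the second norm. Multiplication by a bounded function $f$ has norm at most $\sup|f|$ on $\mathcal F$, and $\|\nabla H\|\le C$.

The operator $T=\Delta^{-1}\operatorname{div}$ satisfies
$$|TF|\le C\|F\|\,(H-H_\infty),\qquad \|\nabla TF\|\le C\|F\|. \tag{4.5}$$
It suffices to check this for one summand with $[F_a]_a=1$, at points with $|x-x_a|\sim R$. Split $F_a$ into dyadic shells of radius $r$ around $x_a$.

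- Shells with $r\ll R$ contribute $O(rR^{1-d})$ to $TF_a$ and $O(rR^{-d})$ to its gradient.
- Shells with $r\gg R$ contribute $O(r^{2-d})$ and $O(r^{1-d})$.
- For $r\sim R$, Hölder's inequality gives $O(R^{2-d})$, because $p>d$. The Calderón-Zygmund inequality gives $O(R^{1-d})$ for the $L^p$-mean of the gradient.

Summing over the shells proves (4.5).

Let $\mathcal E$ be the space of functions $v\in W^{1,1}_{\rm loc}(\mathbb R^d)$ which vanish at infinity and have $\nabla v\in\mathcal F$, with norm $\|v\|=\|\nabla v\|$. Since $v=T\nabla v$, this is a Banach space, and $|v|\le C\|v\|H$.

**Lemma.** *For $\alpha>0$ and $F\in\mathcal F$, the equation*
$$\operatorname{div}\big(\nabla v+(\alpha-1)\,v\,\nabla\log H\big)=\operatorname{div}F\quad\text{on }\mathbb R^d \tag{4.6}$$
*has a unique distributional solution $v\in\mathcal E$, and $\|v\|\le C(d,p,\alpha)\|F\|$.*

For $\alpha=1$, the value in Hessian theories, this is (4.5). The general case is proved in Appendix A.

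### 4.3 Existence and attractor behaviour

Let $\mathcal C$ be the cone $|q_i|<\epsilon q_0$. Take $\nu_a=q_{a0}$ and $H_\infty=1$, and write
$$u=He_0+(0,y_\infty)+v,\qquad v\in\mathcal E^n,\qquad \|v\|\le\delta .$$
For small $\delta$ and $\epsilon$ we have $u_0\ge H/2$ and $|y|\le C(\delta+\epsilon)$, so $\bar s$ is defined. Setting $\alpha_0=1$, we obtain from (4.2)
$$D_I=\delta_{I0}\nabla H+\nabla v_I+(\alpha_I-1)\,v_I\nabla\log H+\mathcal R_I(v).$$

For $y_\infty=s_\infty=0$, the remainder has the form $f_2(v/H)\nabla H+f_1(v/H)\nabla v$, where $f_k$ is smooth and vanishes to order $k$ at zero. By (4.3), non-zero $y_\infty$ and $s_\infty$ change these coefficients, and their derivatives with respect to $v/H$, by $O(\epsilon)$. Hence
$$\|\mathcal R(0)\|\le C\epsilon,\qquad \|\mathcal R(v)-\mathcal R(v')\|\le C(\delta+\epsilon)\|v-v'\|.$$
Moreover $\|\sum_aq_a\nabla\Gamma_a-e_0\nabla H\|\le C\epsilon$.

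By the Lemma, (4.4) becomes a fixed point problem for $v$. If we first choose $\delta$ small and then $\epsilon\ll\delta$, the map is a contraction of the ball $\|v\|\le\delta$. Its fixed point has $\|v\|\le C\epsilon$. In particular, $\phi$ stays within distance $C\epsilon$ of $\phi_*$, and so lies in $\mathcal V$ for small $\epsilon$.

Away from the centers, $u\in W^{1,p}_{\rm loc}$ with $p>d$, and $\Delta u$ is quadratic in $\nabla u$ with smooth coefficients. Elliptic regularity shows that $u$ is smooth. Applied on rescaled shells, it gives $\nabla u=O(|x|^{1-d})$ at infinity. By Section 2.3, conditions (2.5) and (2.6) hold.

It remains to prove (2.4). The functions $\lambda^{d-2}u(x_a+\lambda x)$ have smoothly convergent subsequences on $\mathbb R^d\setminus\{0\}$. In a decomposition $\nabla v=\sum_bF_b$, the terms with $b\ne a$ are in $L^p$ near $x_a$ and disappear under the rescaling. The bound on $[F_a]_a$ is scale invariant. It gives uniform integrability at the origin, so (4.4) passes to the limit as a distributional equation. Also $\bar s\to0$ by (4.3).

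Every limit therefore solves the same fixed point problem with $H=\nu_a\Gamma$ and $y_\infty=s_\infty=0$, and has norm $O(\epsilon)$. The throat $w=Z(q_a)\Gamma$, $\phi=\phi_{q_a}$ is another such solution. By uniqueness of the fixed point they agree. This proves (2.4) and completes the proof of Theorem 1.

## 5 Beyond Hessian geometry

### 5.1 Theories with $n-1$ scalars

Condition (c) requires $\dim M\ge n-1$, because $\mathcal D$ has rank $n$. Suppose that $\dim M=n-1$, as in [1]. Then $\mathcal D$ is the whole tangent bundle, so the cancellation of long-range forces (3.1) alone guarantees exact multi-centered solutions.

By (2.7), $h:M\to\mathbb R^n$ is a hypersurface transverse to the position vector. Its conormal $h_I$ and its centroaffine metric $g_0$ are defined by
$$h_Ih^I=1,\qquad h_I\,\mathrm dh^I=0,\qquad g_0=-\mathrm dh_I\,\mathrm dh^I .$$
Each point $\phi$ is critical for $W$ with $q_I=h_I(\phi)$, and there $\mathrm{Hess}\,W=g_0$. Thus $\mathsf A=g^{-1}g_0$.

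Conversely, choose any such hypersurface with $g_0>0$ and *any* Riemannian metric $g$ on it. Define $a^{IJ}$ by (2.7). By Section 2.2, condition (c) then holds at every point. This is the general local solution of the criterion for $n-1$ scalars.

If the $X^I$ commute, (4.1) gives $g=g_0$. If $g=g_0$, then $N_{IJ}\,\mathrm d\sigma^J=-\mathrm d(wh_I)$, as one checks by contracting with $h^I$ and $\mathrm dh^I$. The coframe dual to the $X^I$ is then closed, so they commute. Since $wh_I=\partial U/\partial\sigma^I$, in this case
$$N_{IJ}=-\frac{\partial^2U}{\partial\sigma^I\partial\sigma^J}.$$
This is the geometry of [1], whose prepotential is a power of $e^{U(\sigma)}$. The Hessian theories are therefore exactly those with $g=g_0$.

### 5.2 Conformally Hessian theories

We now treat $g=g_0/\alpha$, for an arbitrary positive function $\alpha(\phi)$, without smallness assumptions.

Let $\mathcal C\subset\mathbb R^n$ be an open convex cone. Let $w(u)>0$ be smooth on $\mathcal C$ and homogeneous of degree one, with $-\partial^2\log w$ positive definite. Set
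$$M=\{w=1\},\qquad u_I=wh_I,\qquad h^I=\frac{\partial w}{\partial u_I},\qquad g=\frac{g_0}{\alpha},$$
and define $a^{IJ}$ by (2.7). For $\alpha=1$ these are the theories of [1], written in their dual coordinates.

The function $w$ is concave, so $q_Ih^I\ge w(q)>0$ for $q\in\mathcal C$. Equality holds at the attractor $h_I=q_I/w(q)$, where $Z(q)=w(q)$. We take $W=q_Ih^I$ on all of $M$.

**Theorem 2.** *In these theories, for $d\geq 3$, a threshold solution exists for every $\phi_\infty\in M$, every $L$, all distinct positions $x_a$ and all charges $q_a\in\mathcal C$.*

To prove this we first smear the sources. Let $\rho_a\ge0$ be smooth radial functions of integral one, supported in balls of radius $\epsilon$ around $x_a$. Put $\varrho=\theta\,c_d\sum_aq_a\rho_a$ with $0\le\theta\le1$. The system (2.8) with these sources is
$$\operatorname{div}D_I=-\varrho_I,\qquad D_I=h_I\nabla w+\alpha^{-1}w\nabla h_I=:\big(B(u)\nabla u\big)_I. \tag{5.1}$$
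The matrix $B$ has eigenvalues $1$ and $1/\alpha$, so it is invertible.

### 5.3 A priori estimates

Consider a smooth solution of (5.1) with $u\to u_\infty=(h_I(\phi_\infty))$ and $\nabla u=O(|x|^{-d/2})$. The constants below depend on the data $(\phi_\infty,x_a,q_a)$, but not on $\theta$ or $\epsilon$.

*Mass and energy.* Contracting (5.1) with $h^I$ gives
$$-\Delta w=w|\nabla\phi|^2+h^I\varrho_I\ge0,\qquad \Delta U\ge|\nabla\Phi|^2. \tag{5.2}$$
By Section 2.3, both $-\Delta w$ and $\Delta U$ have integral $\theta c_d\,Q_Ih^I(\phi_\infty)$. Write $\langle\cdot\rangle_r$ for the mean over a ball $B_r$ with arbitrary center. Then
$$\int|\nabla\Phi|^2\le C\theta,\qquad \langle w\rangle_r\le1+Cr^{2-d},\qquad w\ge1+\theta\sum_aw(q_a)\,\Gamma*\rho_a. \tag{5.3}$$

*Range of the scalars.* For a constant vector $\ell$, the function $k=\ell^Ih_I$ satisfies the linear equation
$$\operatorname{div}(\alpha^{-1}w\nabla k)+\nabla w\cdot\nabla k+(\Delta w)\,k=-\ell^I\varrho_I. \tag{5.4}$$
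Since $\Delta w\le0$, the maximum principle applies. If $\ell$ is non-negative on $u_\infty$ and on all $q_a$, it gives $k\ge0$. So $u$ lies in the convex cone spanned by $u_\infty$ and the $q_a$, and $\phi$ lies in a fixed compact set.

*A Harnack inequality for $w$.* Put $\xi=\nabla\log w$. Equations (5.1) and (5.2) give
$$\Delta h_I+(1+\alpha)\,\xi\cdot\nabla h_I=\nabla\log\alpha\cdot\nabla h_I+\alpha|\nabla\phi|^2h_I+O(|\varrho|).$$
For $f=\frac12\sum_Ih_I^2$ it follows that
$$\Delta f+(1+\alpha)\,\xi\cdot\nabla f\ge c|\nabla\phi|^2-C|\nabla f|^2-C|\varrho| .$$
We also have $\Delta\log w=-|\xi|^2-|\nabla\phi|^2+O(|\varrho|)$. So $\psi=\log w+K_1f$ obeys
$$\Delta\psi\ge-|\nabla\psi|^2+(1-\alpha)K_1\nabla\psi\cdot\nabla f+(\alpha K_1^2-CK_1)|\nabla f|^2+(cK_1-1)|\nabla\phi|^2-C(1+K_1)|\varrho| .$$
Choose $K_1$ large and absorb the mixed term. This gives $\Delta\psi\ge-K_2|\nabla\psi|^2-C|\varrho|$ for some $K_2>0$.

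The function $e^{K_2\psi}$ is comparable to $w^{K_2}$ and satisfies $\Delta e^{K_2\psi}\ge-C|\varrho|e^{K_2\psi}$. Call $B_r$ *admissible* if $r^2\sup_{B_r}|\varrho|\le1$. On such a ball, a non-negative subsolution is bounded on $B_{r/2}$ by a constant times its power mean of any positive exponent [18, Theorem 9.20]. Using the exponent $1/K_2$, and then the superharmonicity of $w$, we find
$$\sup_{B_{r/2}}w\le C\langle w\rangle_r\le C'\inf_{B_{r/2}}w. \tag{5.5}$$

*Gradient bounds.* We use the small-energy theorem of Giusti and Miranda [19], combined with linear interior estimates, in the following form. Let $\sigma$ solve $\operatorname{div}(N(\sigma)\nabla\sigma)=j$ on the unit ball, with values in a compact set near which $N$ is smooth and positive definite. If $\|\nabla\sigma\|_{L^2}+\sup|j|$ is below a fixed threshold, then a fixed multiple of this quantity bounds $|\nabla\sigma|$ on $B_{1/4}$.

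Let $B_r(z)$ be admissible. By (5.5), $U$ has bounded oscillation on $B_{r/2}(z)$. So $w(z)\sigma$ lies in a fixed compact set there, and it solves a system of the above form with source $\varrho/w(z)$. Green's formula and (5.2) give
$$\sum_{j\ge2}(2^{-j}r)^{2-d}\int_{B_{2^{-j}r}}|\nabla\Phi|^2\le C\int_{B_{r/4}}|x-z|^{2-d}\,\Delta U\le C .$$
This use of the Green function is familiar from the regularity theory of harmonic maps [20].

It follows that the scaled energy and the scaled source are below the threshold for some $j$ bounded in advance. Thus $|\nabla\Phi(z)|\le C/r$. On balls without sources, the corresponding bounds for higher derivatives follow. For large $|z|$, the energy bound in (5.3) makes the theorem applicable at a radius comparable to $|z|$, and gives
$$|\nabla\Phi(z)|\le C|z|^{-d/2}. \tag{5.6}$$

### 5.4 Existence and removal of the smearing

Fix $\epsilon$. Consider $C^1$ maps $v=u-u_\infty$ with the norm
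$$\sup\,(1+|x|)^{d/2-1}\big(|v|+(1+|x|)|\nabla v|\big).$$
The system (5.1) is equivalent to
$$v=\mathcal T_\theta(v):=c_d^{-1}\,\Gamma*\Big[B(u)^{-1}\big(\nabla(B(u))\cdot\nabla u+\varrho\big)\Big].$$
Restrict $\mathcal T_\theta$ to a bounded set on which $u$ stays in a compact subset of $\mathcal C$. There the bracket is $O((1+|x|)^{-d})$. So $\mathcal T_\theta$ improves both decay and regularity, and is a compact homotopy.

By Section 5.3, a sufficiently large bounded open set of this kind has no fixed points on its boundary. For $\theta=0$, the energy bound shows that $v=0$ is the only fixed point, and the derivative of $\mathcal T_0$ vanishes there. The Leray-Schauder degree is therefore one, and a solution exists for $\theta=1$.

Now let $\epsilon\to0$. A subsequence converges smoothly away from the centers to a solution of (2.8) with charge $q_a$ at $x_a$. It satisfies (5.6), and hence (2.5) and (2.6). Near $x_a$ the estimates give
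$$w(q_a)\Gamma_a\le w\le C\Gamma_a,\qquad |\nabla\Phi|\le C|x-x_a|^{-1}.$$

It remains to identify the limit at $x_a$. The function $k_0=h^I(\phi_\infty)h_I\ge1$ and each $h_I$ solve the homogeneous form of (5.4). Each ratio $\zeta=h_I/k_0$ is therefore a bounded solution of an equation
$$\Delta\zeta+O(|x-x_a|^{-1})\cdot\nabla\zeta=0 .$$
Choose points tending to $x_a$ along which $\zeta$ tends to its lower limit. By Harnack's inequality, $\zeta$ tends to this value uniformly on the spheres through these points. The maximum principle extends the convergence to the shells between the spheres. Hence $\phi$ has a limit $\phi_0$ at $x_a$.

Every limit of $\lambda^{d-2}w(x_a+\lambda x)$ is then harmonic and comparable to $\Gamma$, so it equals $Z\Gamma$ for some $Z>0$. By (5.1), the charge of the limit is $Zh_I(\phi_0)$. We obtain the attractor equation
$$Z\,h_I(\phi_0)=q_{aI}.$$
It fixes $Z=w(q_a)$ and $\phi_0=\phi_{q_a}$. This proves (2.4), and with it Theorem 2.

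## 6 Examples

### 6.1 One scalar, $w=\sqrt{u_0^2-u_1^2/k^2}$

Any two metrics on a curve are conformal. So every theory with one scalar and two gauge fields which satisfies the criterion is locally of the form treated in Section 5.2.

For a concrete family take $g=\mathrm d\phi^2$, $h^0=\cosh k\phi$ and $h^1=k^{-1}\sinh k\phi$, with $k>0$. Then $\alpha=k^2$, and
$$a_{IJ}=\begin{pmatrix}\cosh^2k\phi+k^{-2}\sinh^2k\phi&-\frac12(k+k^{-1})\sinh2k\phi\\[2pt]-\frac12(k+k^{-1})\sinh2k\phi&\cosh^2k\phi+k^2\sinh^2k\phi\end{pmatrix}.$$
The system (2.8) becomes
$$\Delta U=|\nabla U|^2+|\nabla\phi|^2,\qquad \Delta\phi=(1+k^2)\,\nabla U\cdot\nabla\phi. \tag{6.1}$$
By Theorem 2 it has multi-centered solutions for all positions, all $\phi_\infty$ and all charges with $|q_1|<kq_0$.

For $k=1$ the functions $e^{-U\pm\phi}$ are harmonic. In general, (6.1) is the harmonic map equation of a torsion-free connection with
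$$R(\partial_U,\partial_\phi)\partial_\phi=\tfrac12(1-k^2)\,\partial_U .$$
So for $k\ne1$ no change of field variables turns (6.1) into Laplace equations.

### 6.2 Deformed STU models, $w=(u_1u_2u_3)^{1/3}$

For $d=4$ and $\alpha=1$ this is the static electric sector of the STU model. Theorem 2 allows its scalar metric to be multiplied by any positive function, with the gauge couplings adjusted according to (2.7). Multi-centered solutions persist for all positive charges. Their masses, attractor points and horizon areas are those of the undeformed model, since $h^I$ and $w$ are unchanged.

### 6.3 Force cancellation without integrability

Take $g=\mathrm dy^2+\mathrm ds^2$ and
$$h^0=1+y^2+ys+s^2,\qquad h^1=-y ,$$
with couplings (2.7) near the origin. The origin is a non-degenerate attractor for $q_*=(1,0)$. The function $W=q_Ih^I$ is linear, so all long-range forces cancel for nearby charges and moduli.

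However, $\mathsf A=\begin{pmatrix}2&1\\1&2\end{pmatrix}$ does not preserve $E=\mathbb R\,\partial_y$. By (4.1), $\mathcal D$ is not integrable, and property (b) of Theorem 1 fails. The second condition in (c) is therefore not a consequence of the first.

## 7 Conclusions and Outlook

Three properties which hold together in the theories of [1] are in general distinct.

1. Long-range forces cancel exactly when the mass is linear in the charges.
2. Multi-centered threshold solutions exist, in the sense of Theorem 1, exactly when the vector fields $X^I$ are also in involution.
3. The electric fluxes of these solutions derive from harmonic functions exactly when the $X^I$ commute.

For $n-1$ scalars the first two properties coincide and leave the scalar metric free. The third selects generalized very special real geometry.

Several questions remain open. The criterion concerns threshold solutions with a flat reduced metric, and does not address equilibria with binding energy. Outside the class of Theorem 2, we do not know how far the charge cone can be opened. We have not studied the differentiability of extensions through the horizons. Attractors with flat directions, magnetic charges and rotation also require further work.

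## A The uniform linear estimate

We prove the Lemma of Section 4.2. Put $\beta=1-\alpha<1$ and $\beta_+=\max(\beta,0)$. Equation (4.6) reads
$$v-\beta\,T(v\nabla\log H)=TF .$$
It suffices to show that every solution $v\in\mathcal E$ obeys
$$|v(z)|\le C\|F\|\,H(z), \tag{A.1}$$
with $C$ locally uniform in $\beta$. Indeed, (4.5) then gives $\|v\|\le C\|F\|$. This estimate implies uniqueness, and existence follows by the method of continuity from $\beta=0$.

Fix a point $z$ which is not a center, and let $R_a=|z-x_a|$. Let $\tilde H$ be a radial mollification of $H$ at a scale $\varepsilon<\min_aR_a/4$. It is smooth, positive and superharmonic, and it equals $H$ outside the $\varepsilon$-balls around the centers. Put $\xi=\nabla\log\tilde H$ and $\varkappa=-\operatorname{div}\xi\ge|\xi|^2$.

*Hardy inequalities.* Let $f$ have compact support. Apply Cauchy-Schwarz to the identity $\int\varkappa f^2=2\int f\,\xi\cdot\nabla f$, and to the inequality obtained by testing $-\Delta\tilde H\ge0$ with $\tilde H^{\beta-1}f^2$. This gives
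$$\int\varkappa f^2\le4\int|\nabla f|^2,\qquad \int\tilde H^\beta|\xi|^2f^2\le\frac4{(1-\beta)^2}\int\tilde H^\beta|\nabla f|^2. \tag{A.2}$$
In particular $\int_{B_r}|\xi|^2\le Cr^{d-2}$. By Sobolev's inequality, also
$$\|\tilde H^{\beta/2}f\|^2_{L^{2d/(d-2)}}\le C\int\tilde H^\beta|\nabla f|^2. \tag{A.3}$$

*The adjoint equation.* We apply Moser's method [21] to a positive local solution of
$$\Delta\omega+\beta\,\xi\cdot\nabla\omega=0 .$$
For $f=\omega^{t/2}$ with $t\neq0$, and a cut-off function $\eta$, integration by parts gives
$$4\Big(1-\frac1t\Big)\int\eta^2|\nabla f|^2=\beta\int\varkappa\,\eta^2f^2-4\int\eta f\,\nabla\eta\cdot\nabla f-2\beta\int\eta f^2\,\xi\cdot\nabla\eta .$$
If $t<0$ or $t\ge2/(1-\beta_+)$, then $1-1/t-\beta_+\ge(1-\beta_+)/2$. So (A.2) yields $\|\nabla(\eta f)\|_{L^2}\le C\|f\nabla\eta\|_{L^2}$, uniformly in such $t$.

Iteration bounds $\inf\omega$ from below by power means of any negative exponent. It bounds $\sup\omega$ by the power mean of exponent $2/(1-\beta_+)$, and hence, by the usual interpolation, by that of any positive exponent. Testing with $\eta^2/\omega$ gives $\int_{B_r}|\nabla\log\omega|^2\le Cr^{d-2}$. The John-Nirenberg inequality then connects small positive and negative exponents.

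Thus Harnack's inequality holds with a constant depending only on $d$ and $\beta$. It implies that oscillations decay with some exponent $\gamma>0$. Testing with $\eta^2(\omega-\text{const})$ now gives, for a solution on $B_R$ and $r\le R/2$,
$$\langle|\nabla\omega|^2\rangle_r^{1/2}\le Cr^{-1}\operatorname{osc}_{B_{2r}}\omega\le Cr^{-1}(r/R)^\gamma\sup_{B_R}\omega. \tag{A.4}$$

*The Green function.* Define
$$\bar H(r)=H_\infty+\sum_a\nu_a\max(r,R_a)^{2-d},\qquad \Lambda(r)=\Big(\frac{H(z)}{\bar H(r)}\Big)^{\beta_+},\qquad K(r)=r^{2-d}\Lambda(r).$$
The function $\Lambda$ is non-decreasing, with $\Lambda(2r)\le2^{d-2}\Lambda(r)$. Since $\beta<1$, we have $K(r)\to0$ as $r\to\infty$.

Let $\mathcal G$ solve $-\Delta\mathcal G-\beta\,\xi\cdot\nabla\mathcal G=\delta_z$ on a large ball around $z$, with zero boundary values. Equivalently,
$$-\operatorname{div}(\tilde H^\beta\nabla\mathcal G)=H(z)^\beta\,\delta_z .$$
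Let $t$ be the minimum of $\mathcal G$ on $\bar B_r(z)$, which is attained on the boundary sphere. Testing with $\min(\mathcal G,t)$ and using (A.3) gives
$$t\,r^{d-2}\,\big\langle\tilde H^{\beta d/(d-2)}\big\rangle_r^{(d-2)/d}\le C\,H(z)^\beta .$$
For $\beta\ge0$, use $\tilde H\ge3^{2-d}\bar H(r)$ on $B_r(z)$. For $\beta<0$, use Jensen's inequality and $\langle\tilde H\rangle_r\le H(z)$. In both cases $t\le CK(r)$.

Harnack's inequality extends this bound to the whole sphere. Letting the large ball exhaust $\mathbb R^d$, we obtain a Green function with
$$0<\mathcal G(x)\le CK(|x-z|). \tag{A.5}$$

*The representation formula.* Testing (4.6) with $\mathcal G$ gives
$$v(z)=\int\big(F+\beta\,v\,(\nabla\log H-\xi)\big)\cdot\nabla\mathcal G. \tag{A.6}$$
This is legitimate near $z$ because $p>d$, and near the centers because $\mathcal G$ is smooth there. A cut-off at large radius $R$ produces errors $O(K(R))$, which tend to zero.

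Normalize $\|F\|<1$, and write $F=\sum_aF_a$ with $[F_a]_a\le\nu_a$. Using (A.4) and (A.5), we estimate $\int|F_a||\nabla\mathcal G|$ in three regions.

- On a ball of radius $\rho\le R_a/4$ around $x_a$, summing over dyadic shells gives at most $C\nu_aK(R_a)(\rho/R_a)^\gamma$.
- On a shell $r<|x-z|<2r$ with $r<R_a/4$, Hölder's inequality gives at most $C\nu_aK(r)(r/R_a)^{d-1-d/p}$. This is bounded by $C\nu_aK(R_a)(r/R_a)^{1-d/p}$.
- On such a shell with $r\ge R_a/4$, with the ball of radius $R_a/4$ around $x_a$ removed, we have $|x-x_a|\sim r$. The contribution is at most $C\nu_aK(r)$.

Adding these contributions, with $r$ running over powers of two, we obtain
$$\begin{aligned}\int|F||\nabla\mathcal G|&\le C\sum_r\Lambda(r)\,r^{2-d}\sum_{R_a\le r}\nu_a\le C\sum_r\Lambda(r)\big(\bar H(r)-\bar H(2r)\big)\\ &\le C\,H(z)^{\beta_+}\int_0^{H(z)}t^{-\beta_+}\,\mathrm dt=\frac{C\,H(z)}{1-\beta_+}.\end{aligned}$$
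No constant here depends on the configuration or on $\varepsilon$.

The second vector field in (A.6) is supported in the $\varepsilon$-balls around the centers. There it is bounded by $C'|x-x_a|^{1-d}$, where $C'$ depends on $v$ and on the configuration but not on $\varepsilon$. By the first of the three estimates, it contributes $O(\varepsilon^\gamma)$. Letting $\varepsilon\to0$ proves (A.1), and hence the Lemma.

## References

[1] T. Mohaupt and K. Waite, *Instantons, black holes and harmonic functions*, arXiv:0906.3451.

[2] S. Ferrara, G. W. Gibbons and R. Kallosh, *Black holes and critical points in moduli space*, hep-th/9702103.

[3] A. Ceresole and G. Dall'Agata, *Flow equations for non-BPS extremal black holes*, hep-th/0702088.

[4] L. Andrianopoli, R. D'Auria, S. Ferrara and M. Trigiante, *Fake superpotential for large and small extremal black holes*, arXiv:1002.4340; M. Trigiante, T. Van Riet and B. Vercnocke, *Fake supersymmetry versus Hamilton-Jacobi*, arXiv:1203.3194.

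[5] B. Heidenreich, *Black holes, moduli, and long-range forces*, arXiv:2006.09378.

[6] P. Breitenlohner, D. Maison and G. W. Gibbons, *Four-dimensional black holes from Kaluza-Klein theories*, Commun. Math. Phys. 120 (1988) 295.

[7] T. Van Riet, *A comment on no-force conditions for black holes and branes*, arXiv:2010.11590.

[8] S. Cremonini, M. Cvetič, C. N. Pope and A. Saha, *Long-range forces between non-identical black holes with non-BPS extremal limits*, arXiv:2207.00609; *Mass and force relations for extremal E2MD black holes*, arXiv:2608.05280.

[9] Y. Zhou, *Attraction and repulsion along extremal Einstein–two-Maxwell–dilaton branches*, arXiv:2609.14603.

[10] J. Perz, P. Smyth, T. Van Riet and B. Vercnocke, *First-order flow equations for extremal and non-extremal black holes*, arXiv:0810.1528.

[11] T. Mohaupt and O. Vaughan, *Non-extremal black holes, harmonic functions, and attractor equations*, arXiv:1006.3439; P. Dempster and T. Mohaupt, *Non-extremal and non-BPS extremal five-dimensional black strings from generalized special real geometry*, arXiv:1310.5056.

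[12] G. Lopes Cardoso and T. Mohaupt, *Special geometry, Hessian structures and applications*, arXiv:1909.06240.

[13] P. Galli and J. Perz, *Non-supersymmetric extremal multicenter black holes with superpotentials*, arXiv:0909.5185.

[14] D. Gaiotto, W. Li and M. Padi, *Non-supersymmetric attractor flow in symmetric spaces*, arXiv:0710.1638.

[15] I. Bena, S. Giusto, C. Ruef and N. P. Warner, *Multi-center non-BPS black holes: the solution*, arXiv:0908.2121; G. Bossard and S. Katmadas, *Duality covariant multi-centre black hole systems*, arXiv:1304.6582.

[16] S. Ferrara, A. Marrani, A. Shcherbakov and A. Yeranyan, *Multi-centered first order formalism*, arXiv:1211.3262.

[17] G. W. Gibbons, R. Kallosh and B. Kol, *Moduli, scalar charges, and the first law of black hole thermodynamics*, hep-th/9607108.

[18] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

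[19] E. Giusti and M. Miranda, Arch. Rational Mech. Anal. 31 (1968) 173; M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton University Press, 1983, Chapters IV and VI.

[20] S. Hildebrandt and K.-O. Widman, *On the Hölder continuity of weak solutions of quasilinear elliptic systems of second order*, Ann. Scuola Norm. Sup. Pisa (4) 4 (1977) 145.

[21] J. Moser, *On Harnack's theorem for elliptic differential equations*, Commun. Pure Appl. Math. 14 (1961) 577.
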